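# Uniqueness, convergence rate and thin fracture limit for immiscible incompressible two-phase flow in double porosity media

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the flow of two incompressible fluids in a periodic fractured medium whose blocks have size $\varepsilon$ and permeability $\varepsilon^2$. Fractures and blocks have different mobility and capillary pressure curves. The double porosity model for this flow has been justified by compactness, along subsequences and without an error bound. We prove that its fracture saturation is Hölder continuous, that it has at most one weak solution, and that all microscopic solutions of bounded energy lie within $C\varepsilon^\gamma$ of this solution. Uniqueness and the error bound hold if the initial saturation avoids its two end values. They also hold with one-phase zones, under a condition on the fracture curves alone. Finally, we pass to the limit of thin fractures without linearizing the imbibition equation.

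## 1. Introduction

Water flooding of oil fields, storage of $CO_2$ and the assessment of waste repositories all require the computation of two-phase flows in fractured rock. Such a rock consists of porous blocks, which store the fluids, and connected fractures, which carry them. The blocks cannot be resolved at the reservoir scale. Simulations therefore use the double porosity model, which goes back to [6]: a flow system for the fractures, coupled at each point to an imbibition problem in a block.

We first recall what is known. For single-phase flow the model was derived in [4]. For immiscible two-phase flow it was derived by Bourgeat, Luckhaus and Mikelić [9] and by Yeh [26]. Amaziane, Jurak, Pankratov and Vrbaški [3], whose paper is our starting point, treated discontinuous capillary pressures and all rates of contrast. These results give the convergence of a subsequence to some weak solution. Error estimates at the critical contrast are available for linear problems [8, 14] and for reaction-diffusion systems [21]. Uniqueness is known for scalar microstructure models [22]. For two-phase flow in a medium with a single porosity, see [1] for continuity of the saturation and [13] for uniqueness under a structural condition and a bound on the pressure gradient. The limit of thin fractures was obtained in [16] after a linearization of the imbibition equation. A second linearization was proposed in [17] and compared numerically with the nonlinear problem.

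Three questions remain. Does the two-phase double porosity model determine the flow? How far is it from the microscopic flow? What is its thin fracture limit when nothing is linearized? We prove the following results, which to our knowledge are new.

1. The fracture saturation and velocity of every weak solution are Hölder continuous, and the weak solution is unique (Theorem 6.1).
2. The saturations in the fractures and in the blocks, and the total velocity, are approximated with an error $C\varepsilon^\gamma$ (Theorem 6.2). In particular the whole family of microscopic solutions converges, although these solutions are not known to be unique.
3. For thin fractures the exchange term converges to the flux of the nonlinear imbibition equation on a half-line (Theorem 6.3).

Uniqueness and the error estimate use hypothesis (H) below. It holds whenever the initial saturation lies strictly between its end values. If an end value is attained, (H) asks for a condition of the type used in [13], on the fracture curves only. No smallness and no additional regularity of the solutions is assumed. We work with periodic boundary conditions and without gravity, and we do not optimize $\gamma$. For Corey curves with initial one-phase zones (H) generally fails, and we do not settle uniqueness in that case.

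The difficulty is that the two usual stability methods each miss one of the couplings. The $H^{-1}$ method handles the pressure equation, but it gives the exchange term no sign when the two media have different Kirchhoff transforms. The $L^1$ method handles the exchange term, but the velocity is not a Lipschitz function of the saturation in $L^1$. We apply the first method to the output of the second. Doubling of variables, carried out directly between a microscopic and a homogenized solution, gives a parabolic inequality for their $L^1$ distance. We test it with the time integral of the *absolute value* of the difference of the Kirchhoff transforms.

Several ingredients are borrowed. Doubling of variables, due to Kruzhkov, is used as in [11, 12, 18, 19]. The treatment of the diffusion coefficients follows [5], and the cut-off at the end values follows [7]. The test function is a variant of Oleinik's (see [24]), and it is related to the duality estimate of [20].

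The paper is organized as follows. Section 2 describes both models. Section 3 proves the regularity of the homogenized solutions. Section 4 gives uniform estimates for the microscopic solutions and their dilations. Section 5 establishes the comparison inequality. The main theorems are stated and proved in Section 6.

## 2. Formulation of the problem

We describe the microscopic model, rewrite it in fractional flow form, and then define weak solutions of this model and of the double porosity model.

### 2.1 Microscopic model

Let $\Omega=\mathbb R^d/\mathbb Z^d$, $d\ge2$, and $\Omega_T=\Omega\times(0,T)$. The cell $Y=(0,1)^d$ contains the closure of a smooth domain $Y_m$, and $Y_f=Y\setminus\overline{Y_m}$ is connected. For $1/\varepsilon\in\mathbb N$, the periodic copies of $\varepsilon Y_f$ and $\varepsilon Y_m$ form the fractures $\Omega_f^\varepsilon$ and the blocks $\Omega^\varepsilon_m$. We write $\mathbf 1_f$ for the indicator function of the fractures. The permeability $K^\varepsilon$ equals $1$ in $\Omega_f^\varepsilon$ and $\varepsilon^2$ in $\Omega_m^\varepsilon$. The porosities $\Phi_f,\Phi_m$ are positive constants.

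In the medium $\ell\in\{f,m\}$ the phase mobilities are $\lambda_{\ell,w},\lambda_{\ell,n}$. We set $\lambda_\ell=\lambda_{\ell,w}+\lambda_{\ell,n}$ and $f_\ell=\lambda_{\ell,w}/\lambda_\ell$. The wetting saturation and the phase pressures satisfy

$$
\begin{aligned}
\Phi_\ell\partial_tS^\varepsilon-\operatorname{div}(K^\varepsilon\lambda_{\ell,w}\nabla p_w)&=q_w^\varepsilon-q_P^\varepsilon f_\ell,\\
-\Phi_\ell\partial_tS^\varepsilon-\operatorname{div}(K^\varepsilon\lambda_{\ell,n}\nabla p_n)&=q_n^\varepsilon-q_P^\varepsilon(1-f_\ell),\qquad p_n-p_w=P_{\ell,c}(S^\varepsilon).
\end{aligned}\tag{2.1}
$$

Phase pressures and normal phase fluxes are continuous at the interfaces. The injection rates $q_w,q_n$ and the production rate $q_P$ are given. We put $q_I=q_w+q_n$ and $q=q_I-q_P$. For each of these functions, the superscript $\varepsilon$ denotes its cell average multiplied by $\mathbf 1_f/|Y_f|$.

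### 2.2 A fractional flow formulation

The capillary curves are decreasing and have the same range, so $\mathcal P=P_{m,c}^{-1}\circ P_{f,c}$ is an increasing bijection of $[0,1]$. Set $U^\varepsilon=S^\varepsilon$ in the fractures and $U^\varepsilon=\mathcal P^{-1}(S^\varepsilon)$ in the blocks. From now on all coefficients are regarded as functions of this variable. Let

$$
p_c=P_{f,c},\quad b_f(s)=\Phi_fs,\quad b_m=\Phi_m\mathcal P,\quad a_\ell=\lambda_\ell f_\ell(1-f_\ell)|p_c'|,\quad \beta_\ell(s)=\int_0^sa_\ell .
$$

We abbreviate $\lambda_f,f_f,a_f,\beta_f$ to $\lambda,f,a,\beta$, and $b_m$ to $b$. With the global pressure $P^\varepsilon$ and the total velocity $u^\varepsilon$, system (2.1) becomes

$$
\begin{gathered}
\partial_tb_\ell(U^\varepsilon)+\operatorname{div}\big(f_\ell(U^\varepsilon)u^\varepsilon-K^\varepsilon a_\ell(U^\varepsilon)\nabla U^\varepsilon\big)=q_w^\varepsilon-q_P^\varepsilon f(U^\varepsilon),\\
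\operatorname{div}u^\varepsilon=q^\varepsilon,\qquad u^\varepsilon=-K^\varepsilon\lambda_\ell(U^\varepsilon)\nabla P^\varepsilon,\qquad U^\varepsilon|_{t=0}=U^0 .
\end{gathered}\tag{2.2}
$$

The global pressure jumps at the interfaces. The functions that do not jump are $U^\varepsilon$ and $\Pi^\varepsilon=\max\{p_n,p_w+p_c(1/2)\}$. In the medium $\ell$,

$$
P^\varepsilon=\Pi^\varepsilon+j_\ell(U^\varepsilon),\qquad j_\ell(s)=\int_{1/2}^s(\mathbf 1_{(1/2,1)}-f_\ell)\,p_c' .\tag{2.3}
$$

### 2.3 Weak formulations

We make the following assumptions.

- **(A.1)** The functions $\lambda_\ell,f_\ell,b$ are Hölder continuous on $[0,1]$, and $f$ is Lipschitz. Moreover $\lambda_\ell>0$, and $f_\ell$ is nondecreasing with $f_\ell(0)=0$, $f_\ell(1)=1$.
- **(A.2)** We have $p_c\in C^1(0,1)$ and $p_c'<0$. The functions $a_\ell,\lambda$ are locally Lipschitz in $(0,1)$, and $1/a_\ell+|a_\ell'|+|\lambda'|\le C\kappa^{-N}$ on $[\kappa,1-\kappa]$ for all $\kappa>0$ and some $C,N$.
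- **(A.3)** For some $m_0,m_1\ge0$, the function $a(s)$ lies between two positive multiples of $s^{m_0}(1-s)^{m_1}$. The function $\beta_m\circ b^{-1}$ is Lipschitz.
- **(A.4)** The data $U^0:\Omega\to[0,1]$ and $q_w,q_n,q_P\ge0$ are Lipschitz in all their variables, and $\int_\Omega q\,dx=0$.

Assumptions (A.1)–(A.3) express a power-like behavior at the end values. They imply that $\beta_\ell$, $b$ and their inverses are Hölder continuous, and that $|j_\ell'|\le Ca_\ell$. The next hypothesis is used only where indicated.

- **(H)** For each $s_*\in\{0,1\}$, either $U^0$ does not take the value $s_*$, or $|\lambda'|^2+|f'|^2\le Ca$ near $s_*$.

The second alternative holds at $s_*=0$, for example, for linear fracture mobilities and a logarithmic capillary pressure.

**Definition 2.1.** A weak solution of the microscopic problem is a pair $(U^\varepsilon,\Pi^\varepsilon)$ with the following properties. We have $0\le U^\varepsilon\le1$. The function $\Pi^\varepsilon$ and the truncations of $U^\varepsilon$ to compact subintervals of $(0,1)$ belong to $L^2(0,T;H^1(\Omega))$. With $P^\varepsilon$ given by (2.3), equations (2.2) hold weakly in $\Omega\times[0,T)$, and

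$$
\int_{\Omega_T}K^\varepsilon\big(|\nabla P^\varepsilon|^2+a_\ell|p_c'|\,|\nabla U^\varepsilon|^2\big)\le C_0 .\tag{2.4}
$$

Here $\nabla P^\varepsilon$ is taken in each medium separately, and $\nabla U^\varepsilon=0$ where $U^\varepsilon\in\{0,1\}$.

Bound (2.4), with $C_0$ independent of $\varepsilon$, is the standard energy estimate [3, Lemma 3.1].

We turn to the double porosity model. Let $\xi_j$ be periodic and harmonic in $Y_f$, with $e_j+\nabla\xi_j$ tangent to $\partial Y_m$. We extend $\xi_j$ smoothly into $Y_m$. Let $A$ be the matrix with columns $e_j+\nabla\xi_j$. The columns of $\mathbf 1_{Y_f}A$ are divergence free, and the effective coefficients are

$$
\mathbb K=\int_{Y_f}A\,dy=\int_{Y_f}A^{\mathsf T}A\,dy,\qquad \Phi=\Phi_f|Y_f| .\tag{2.5}
$$

The fracture saturation $S(x,t)$ and the global pressure $P(x,t)$ solve

$$
\begin{gathered}
\partial_t(\Phi S+M)+\operatorname{div}\big(f(S)u-\mathbb K\nabla\beta(S)\big)=q_w-q_Pf(S),\\
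\operatorname{div}u=q,\qquad u=-\mathbb K\lambda(S)\nabla P,\qquad S|_{t=0}=U^0 .
\end{gathered}\tag{2.6}
$$

The exchange term is $\partial_tM$. It is given by the imbibition problem for $v(x,y,t)$ in a block $B$:

$$
\begin{gathered}
M=\int_B\big(b(v)-b(U^0)\big)\,d\nu,\\
\partial_tb(v)=\Delta_y\beta_m(v)\ \text{ in }B,\qquad v=S\ \text{ on }\partial B,\qquad v|_{t=0}=U^0(x).
\end{gathered}\tag{2.7}
$$

The block saturation is $\mathcal P(v)$. Homogenization leads to (2.5), $B=Y_m$ and $d\nu=dy$. To treat thin fractures we also allow any $\Phi>0$, any symmetric positive definite $\mathbb K$, and two more blocks:

- a cube of side at least $1$, with $d\nu=c_B\,dy/|\partial B|$ and $1\le c_B\le4$;
- the half-line $B=(0,\infty)$, with $d\nu=2\,dy$.

In all cases the layer of width $\varrho\le1$ along $\partial B$ has $\nu$-measure at most $C\varrho$.

**Definition 2.2.** A weak solution of (2.6)–(2.7) is a triple $(S,P,v)$ such that $0\le S,v\le1$, $\beta(S),P\in L^2(0,T;H^1(\Omega))$, $\nabla_y\beta_m(v)\in L^2(\Omega_T\times B)$ and $\beta_m(v)=\beta_m(S)$ on $\partial B$. The equations and initial conditions hold weakly, and $P$ has zero mean.

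On the half-line, $M$ is well defined by Lemma 3.2. For existence results in bounded reservoirs we refer to [10] for the microscopic problem and to [3, 9, 25] for the double porosity model. We do not reprove existence. Our statements concern arbitrary weak solutions.

Let $\psi\in H^1(\Omega)$ and $\psi_m\in L^2(\Omega;H^1(B))$, with $\psi_m=\psi$ on $\partial B$. Testing (2.6) with $\psi$ and (2.7) with $\psi_m-\psi$ gives

$$
\big\langle\partial_t(\Phi S,b(v)),(\psi,\psi_m)\big\rangle+\int_\Omega(\mathbb K\nabla\beta(S)-f(S)u)\cdot\nabla\psi+\int_\Omega\!\int_B\nabla_y\beta_m(v)\cdot\nabla_y\psi_m\,d\nu=\int_\Omega(q_w-q_Pf(S))\psi .\tag{2.8}
$$

On the half-line we take $\psi_m$ with bounded support in $y$.

We use the standard chain rule [2, 11, 19] in the following form. Let $\Theta(x,s)$ be bounded. Suppose it is a difference of two functions nondecreasing in $s$, each of which gives a test function when $s=U^\varepsilon$ or $s=U^0$. Let $\eta$ be Lipschitz with $\eta(\cdot,T)=0$. Then

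$$
\int_0^T\!\langle\partial_tb_\ell(U^\varepsilon),\Theta(x,U^\varepsilon)\eta\rangle=-\int_{\Omega_T}\mathcal B(x,U^\varepsilon)\partial_t\eta-\int_\Omega\mathcal B(x,U^0)\eta(x,0),\qquad\mathcal B(x,s)=\int^s\Theta\,db_\ell .
$$

For monotone $\Theta$ this follows by inserting two consecutive time levels in

$$\Theta(s')(b_\ell(s)-b_\ell(s'))\le\mathcal B(s)-\mathcal B(s')\le\Theta(s)(b_\ell(s)-b_\ell(s')).$$

The same proof applies to (2.7), and to pairs of test functions in (2.8). When $\Theta$ depends only on $s$, we also use

$$
-\int_\Omega f(S)u\cdot\nabla\Theta(S)=\int_\Omega qF(S),\qquad F'=f\Theta' .\tag{2.9}
$$

**Notational convention.** The positive constants $C,N,\gamma$ may change from line to line. They depend only on $d$, $T$, the cell, the coefficients, the data and $C_0$. In Section 3 they depend on $\Phi,\mathbb K$ only through upper and lower bounds, and not on the side of the cube. We write $L=\operatorname{div}(\mathbb K\nabla\,\cdot)$.

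## 3. A priori estimates and regularity for the double porosity model

We first prove a local $H^{-1}$ estimate and bound the exchange term. We then show that this term is of lower order on small scales, which gives Hölder continuity.

On the half-line, test functions in (2.8) are multiplied by $\vartheta_R=(1-y/R)_+$. Since $\partial_y\beta_m(v)\in L^2$, this adds a term $O(R^{-1/2})$. In this section we let $R\to\infty$ without further mention.

**Lemma 3.1.** *Let $D\subset\mathbb R^n$ be a Lipschitz open set, $2\le R\le\infty$, and $\omega(y)=e^{-|y|}\min\{1,(R-|y|)_+\}^2$. Let $z,h$ be bounded. Assume that $\nabla z$ and $E$ are square integrable on bounded sets, that $z=0$ on $\partial D\cap\{|y|<R\}$, and that in $D\cap\{|y|<R\}$*

$$h(t)=\operatorname{div}\int_0^t(\mathbb K\nabla z+E)\,d\tau,\qquad z^2\le C_1(hz+e),\quad e\ge0 .$$

*Then, for $t\le\max\{1,T\}$,*

$$
\int_0^t\!\!\int_D\omega z^2\le C\int_0^t\!\!\int_D\omega\,(e+|E|^2)+Cte^{-R/2}.\tag{3.1}
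$$

**Proof of Lemma 3.1.** Let $R<\infty$ and $F=\int_0^t(\nabla z+\mathbb K^{-1}E)$. Testing $h=\operatorname{div}(\mathbb KF)$ with $\omega z$ gives

$$\int\omega hz+\frac12\frac d{dt}\int\omega\,\mathbb KF\cdot F=\int\omega F\cdot E-\int z\,\mathbb KF\cdot\nabla\omega .$$

We have $|\nabla\omega|^2/\omega\le C\omega+Ce^{-|y|}\mathbf 1_{R-1<|y|<R}$. So the last term is bounded by $(2C_1)^{-1}\int\omega z^2+C\int\omega|F|^2+Ce^{-R/2}$. Gronwall's lemma gives (3.1). The case $R=\infty$ follows by monotone convergence. ∎

Let $v_1,v_2$ solve the imbibition equation, with boundary values $S_i(t)$ and initial values $v_i^0(y)$. We apply the lemma with $R=\infty$ and the identity matrix, and with

$$z=\beta_m(v_1)-\beta_m(v_2)-\beta_m(S_1)+\beta_m(S_2),\qquad h=b(v_1)-b(v_2)-b(v_1^0)+b(v_2^0).$$

By (A.3) we obtain

$$
\int_0^t\!\!\int_B\omega|\beta_m(v_1)-\beta_m(v_2)|^2\le Ct\Big(\sup_{(0,t)}|\beta_m(S_1)-\beta_m(S_2)|+\int_B\omega|b(v_1^0)-b(v_2^0)|\Big).\tag{3.2}
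$$

**Lemma 3.2.** *Every weak solution satisfies, for a.e. $x$ and all $t,t'$,*

$$
\int_B\big(1+\operatorname{dist}(y,\partial B)\big)|b(v)-b(U^0)|\,d\nu\le C,\qquad|M(x,t)-M(x,t')|\le C|t-t'|^{1/2}.\tag{3.3}
$$

*Moreover, $\int_{\Omega_T}\big(|\nabla\beta(S)|^2+\int_B|\nabla_y\beta_m(v)|^2d\nu\big)\le C$.*

**Proof of Lemma 3.2.** The first bound is trivial for $B=Y_m$. For a cube let $\mathsf d=\operatorname{dist}(\cdot,\partial B)$. Test (2.7) with $\mathsf d$ times a monotone approximation of the sign of $\beta_m(v)-\beta_m(U^0)$. With $z=|\beta_m(v)-\beta_m(U^0)|$, this gives

$$\int_B\mathsf d\,|b(v)-b(U^0)|\,d\nu\le-\int_0^t\!\!\int_B\nabla z\cdot\nabla\mathsf d\,d\nu\le c_B\,t\sup z,$$

because $\mathsf d$ is concave. On the half-line, use $\mathsf d=\min\{y,2R-y\}_+$ and let $R\to\infty$. The layer $\{\mathsf d<1\}$ has bounded measure, so the first bound follows.

Next let $\varrho=|t-t'|^{1/2}\le1$. Choose a smooth function $\vartheta$ with $|\Delta\vartheta|\le C\varrho^{-2}$, which vanishes near $\partial B$ and equals $1$ outside the layer of width $\varrho$. By (2.7), $\int_B\vartheta\,(b(v)-b(U^0))\,d\nu$ changes by at most $C|t-t'|/\varrho$ between $t$ and $t'$. The remaining part of $M$ is $O(\varrho)$. This proves (3.3).

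For the last bound, test (2.8) with $(\Theta(S),\Theta(v))$, where $\Theta$ is $\beta$ or $\beta_m$ composed with a truncation. The diffusion terms are nonnegative, and the other terms are bounded by (2.9) and (3.3). We then remove the truncation. ∎

We need the following theorem on degenerate equations. Let $0\le S'\le1$ solve $\Phi\partial_tS'=L\beta(S')$ in $\{|y|<1\}\times(0,1)$, with $a$ as in (A.3). Then its oscillation on $\{|y|<\varrho\}\times(1-\varrho^2,1)$ is at most $C\varrho^\gamma$. This is due to Urbano [23]. For one degenerate end value it is contained in [15], and for none it is the De Giorgi–Nash theorem. A linear change of variables removes $\mathbb K$.

**Proposition 3.3.** *For every weak solution, $S$, $\nabla P$ and $u$ are bounded in $C^\gamma(\Omega\times[0,T])$.*

**Proof of Proposition 3.3.** The theorem of De Giorgi and Caccioppoli's inequality, applied to the pressure equation, give $\int_{|x-x_0|<r}|u|^2\le Cr^{d-2+2\gamma}$ for a.e. $t$.

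Fix $(x_0,t_0)$ and a small $r$. We choose a solution $S'$ of $\Phi\partial_tS'=L\beta(S')$ on the torus, for $t>t_1$, as follows.

- If $t_0\ge r^2$, let $t_1=t_0-r^2$, and let $S'(t_1)$ be the truncation of $S(t_1)$ to $[r,1-r]$. This problem is uniformly parabolic.
- If $t_0<r^2$, let $t_1=0$ and $S'\equiv U^0(x_0)$.

The value $S(t_1)$ is defined because $\Phi S+M$ and $M$ are weakly continuous in time.

Pass to the variables $y=(x-x_0)/r$ and $(t-t_1)/r^2$, and integrate the difference of the two equations in time. Lemma 3.1 applies in $\mathbb R^d$ with $z=\beta(S)-\beta(S')$ and $E=-rf(S)u$. By (3.3),

$$h=\Phi(S-S')+O\big(r(1+|y|)\big).$$

Since $\beta$ is Lipschitz, we may take $e=Cr(1+|y|)$. Also $\int\omega|E|^2\le Cr^{2\gamma}$. Hence

$$\int_{t_1}^{t_0}\!\int_{|x-x_0|<r}|\beta(S)-\beta(S')|^2\le Cr^{d+2+\gamma}.$$

Let $\varrho<r/2$ and $t_0\ge\varrho^2$. By the theorem quoted above, the mean square oscillation of $\beta(S)$ on $\{|x-x_0|<\varrho\}\times(t_0-\varrho^2,t_0)$ is at most

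$$C(\varrho/r)^{\gamma}+C(r/\varrho)^{d+2}r^\gamma .$$

Take $r=\varrho^{1-\theta}$ with $\theta>0$ small. Both terms are then positive powers of $\varrho$. By Campanato's criterion $\beta(S)$ is Hölder continuous, and so is $S$.

Schauder's estimate now bounds $\nabla P(t)$ in $C^\gamma(\Omega)$. Subtracting the pressure equations at two times gives $\|\nabla P(t)-\nabla P(t')\|_{L^2}\le C|t-t'|^\gamma$. Interpolation completes the proof. ∎

**Corollary 3.4.** *Let $B'\subset B$ be bounded and $|h|\le\kappa<T$. Then, for a.e. $x$,*

$$
\frac1\kappa\int_0^\kappa\!\!\int_{B'}\Big(|b(v(x+h,y,\tau))-b(U^0(x))|+\int_0^{T-\kappa}\!|b(v(x+h,y,t+\tau))-b(v(x,y,t))|\,dt\Big)dy\,d\tau\le C_{B'}\kappa^\gamma .\tag{3.4}
$$

**Proof of Corollary 3.4.** Apply (3.2) on $(0,\kappa)$ to $v(x+h,\cdot)$ and the constant $U^0(x)$. Since $S$ and $b\circ\beta_m^{-1}$ are Hölder continuous, this bounds the first term, even with the weight $\omega$ on all of $B$. Then apply (3.2) to $v(x+h,\cdot,\cdot+\tau)$ and $v(x,\cdot)$, and average over $\tau$. ∎

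**Lemma 3.5.** *Assume (H). For all $s\in[0,1]$ and all values $S$ of the fracture saturation,*

$$
|\lambda(s)-\lambda(S)|^2+|f(s)-f(S)|^2\le C(s-S)(\beta(s)-\beta(S)).\tag{3.5}
$$

*For $0\le t_1<t_2\le T$ and $\Psi\in H^1(\Omega)$,*

$$
\int_{t_1}^{t_2}\!\!\int_\Omega|\nabla f(S)|^2\Psi^2\le C\|\Psi\|_{L^2}^2+C(t_2-t_1)\|\nabla\Psi\|_{L^2}^2 .\tag{3.6}
$$

**Proof of Lemma 3.5.** Suppose $U^0\ge k_0>0$. For $p\ge2$ and $\kappa<k_0$, test (2.8) with the function

$$\Theta(s)=-\big(\max\{s,\kappa\}^{-p}-k_0^{-p}\big)_+$$

of $S$ and $v$. The storage terms are nonnegative and vanish initially. Since $f(s)\le Cs$, the convection and source terms are bounded above by $CI(t)$, where $I=\int_\Omega\max\{S,\kappa\}^{1-p}$. Moreover,

$$(p-1)\int_{k_0}^s\Theta\ge\max\{s,\kappa\}^{1-p}-pk_0^{1-p}.$$

Thus $I(t)\le pk_0^{1-p}+Cp\int_0^tI$. Gronwall's lemma and the limits $\kappa\to0$, $p\to\infty$ give $S\ge k_0e^{-Ct}$. Exchanging the phases gives the corresponding bound at $s_*=1$.

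Hence $|\lambda'|^2+|f'|^2\le Ca$ on an interval that contains a fixed relative neighborhood in $[0,1]$ of the range of $S$. For $s$ in this interval, (3.5) follows from the Cauchy–Schwarz inequality. For other $s$, its right-hand side is bounded below.

To prove (3.6), let $\Psi$ be smooth. Test (2.8) with $\Psi^2$ times the truncations of $(S,v)$, and remove the truncation. The storage terms are $O(\|\Psi\|^2_{L^2})$ by (3.3). Integrating the convection term by parts as in (2.9), and using that $u$ is bounded, we get

$$\int_{t_1}^{t_2}\!\!\int a|\nabla S|^2\Psi^2\le C\|\Psi\|_{L^2}^2+C\int_{t_1}^{t_2}\!\!\int(1+a|\nabla S|)\,|\Psi|\,|\nabla\Psi| .$$

Young's inequality and $|f'|^2\le Ca\le C$ give (3.6). ∎

## 4. Uniform estimates and the dilation operator

We now estimate a microscopic solution. We show that the total flux in the blocks is small and that little dissipation occurs near the end values. We then introduce the dilated functions and compare the velocities.

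Fix $0<\kappa<1/8$. A hat denotes truncation to $[\kappa/2,1-\kappa/2]$. Let $\zeta$ vanish outside $[\kappa,1-\kappa]$, equal $1$ on $[2\kappa,1-2\kappa]$, and be monotone on the two remaining intervals, with $|(\sqrt\zeta)'|\le C/\kappa$. A quantity is called *negligible* if it is bounded by $C\varepsilon^\gamma\kappa^{-N}$. We put

$$\Lambda=C(\kappa^\gamma+\varepsilon^\gamma\kappa^{-N}).$$

We write $\|\cdot\|_f$ and $\|\cdot\|_m$ for the $L^2$ norms on $\Omega_f^\varepsilon\times(0,T)$ and $\Omega_m^\varepsilon\times(0,T)$. We denote by $\mathsf E$ the usual cellwise extension from the fractures, which satisfies $\|\nabla\mathsf E\psi\|_{L^2(\Omega)}\le C\|\nabla\psi\|_{L^2(\Omega^\varepsilon_f)}$.

**Lemma 4.1.** *We have*

$$
\|\nabla\hat U^\varepsilon\|_f+\varepsilon\|\nabla\hat U^\varepsilon\|_m\le C\kappa^{-N},\qquad\|\nabla\beta(U^\varepsilon)\|_f+\|\nabla\Pi^\varepsilon\|_f+\|u^\varepsilon\|_f\le C,\qquad\|u^\varepsilon\|_m\le C\varepsilon^{1+\gamma}.\tag{4.1}
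$$

**Proof of Lemma 4.1.** The first two bounds follow from (2.4), since $|j_\ell'|\le Ca_\ell\le C|p_c'|$.

Let $U_\varrho$ be the truncation of $U^\varepsilon$ to $[\varrho,1-\varrho]$, and let $G=\mathsf E(\Pi^\varepsilon+j_m(U_\varrho))$. Then $\|\nabla G\|_m\le C\varrho^{-N}$. The function $\Pi^\varepsilon+j_m(U_\varrho)-G$ vanishes in the fractures. Testing $\operatorname{div}u^\varepsilon=q^\varepsilon$ with it gives

$$\|\nabla P^\varepsilon\|_m\le C\|\nabla(j_m(U^\varepsilon)-j_m(U_\varrho))\|_m+C\varrho^{-N}.$$

Outside $[\varrho,1-\varrho]$ we have $|j_m'|^2\le Cf_m(1-f_m)a_m|p_c'|\le C\varrho^\gamma a_m|p_c'|$. Hence $\varepsilon\|\nabla P^\varepsilon\|_m\le C(\varrho^\gamma+\varepsilon\varrho^{-N})$. We choose $\varrho$ equal to a small power of $\varepsilon$. ∎

For a microscopic solution and for a solution of (2.6)–(2.7), respectively, define

$$
\begin{aligned}
\mu^\varepsilon&=\kappa+K^\varepsilon(a_\ell|\zeta'|)(U^\varepsilon)|\nabla U^\varepsilon|^2+(1-\zeta(U^\varepsilon))\,|q_w^\varepsilon-q_I^\varepsilon f(U^\varepsilon)|,\\
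\mu&=\kappa+(a|\zeta'|)(S)|\nabla S|^2+\int_B(a_m|\zeta'|)(v)|\nabla_yv|^2d\nu+(1-\zeta(S))\,|q_w-q_If(S)| .
\end{aligned}
$$

**Lemma 4.2.** *We have $\int_{\Omega_T}\mu^\varepsilon\le\Lambda$. If $B$ is bounded, then $\int_{\Omega_T}\mu\le C_B\kappa^\gamma$.*

**Proof of Lemma 4.2.** Test (2.2) with $\Theta(U^\varepsilon)$, where $\Theta=\zeta-1$ on $[0,1/2]$ and $\Theta=0$ on $[1/2,1]$. The storage terms are $O(\kappa^\gamma)$. By (4.1), replacing $f_m$ by $f$ in the convection term causes a negligible error. By (2.9), that term is then $O(f(2\kappa))=O(\kappa)$. The source term is at most $-|\Theta|q_w^\varepsilon+C\kappa$. Therefore

$$\int_{\Omega_T}\big(K^\varepsilon a_\ell\Theta'|\nabla U^\varepsilon|^2+|\Theta|q^\varepsilon_w\big)\le\Lambda .$$

Since also $|\Theta|q_I^\varepsilon f\le C\kappa$, this treats the end value $0$. The end value $1$ is treated by exchanging the phases. The proof for $\mu$ is the same, starting from (2.8). ∎

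The dilation operator of [3, 4] is $\mathfrak D^\varepsilon\psi(x,y,t)=\psi(\varepsilon\lfloor x/\varepsilon\rfloor+\varepsilon y,t)$. We set

$$
U=\frac1{|Y_f|}\int_{Y_f}\mathfrak D^\varepsilon\hat U^\varepsilon dy,\qquad w=\mathfrak D^\varepsilon\hat U^\varepsilon\big|_{Y_m},\qquad\bar u=\int_{Y_f}A^{\mathsf T}\mathfrak D^\varepsilon u^\varepsilon dy,\qquad c=\mathfrak D^\varepsilon\mathsf E\hat U^\varepsilon\big|_{Y_m}-U .
$$

Then $w-c=U$ on $\partial Y_m$, $\|\nabla_yw\|_{L^2}\le C\kappa^{-N}$ and $\|\bar u\|_{L^2}\le C$. Poincaré's inequality on each cell gives

$$
\|\hat U^\varepsilon-U\|_f+\|c\|_{L^2(\Omega_T;H^1(Y_m))}\le C\varepsilon\kappa^{-N}.\tag{4.2}
$$

Let $g$ be bounded and periodic. Let $G$ and $\eta$ be bounded by $C\kappa^{-N}$, together with their Lipschitz constants in the state and in $x$, respectively. Since $U$ is constant on cells, (4.2) gives

$$
\int_{\Omega_T}\mathbf 1_f\,g(x/\varepsilon)\,G(\hat U^\varepsilon)\,\eta=\int_{Y_f}g\,dy\int_{\Omega_T}G(U)\,\eta+\text{negligible}.\tag{4.3}
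$$

The correction $c$ need not be small pointwise in $y$. The next lemma removes the points where it is not.

**Lemma 4.3.** *There is $\chi\in H^1(Y_m)$, $0\le\chi\le1$, such that $\|1-\chi\|_{H^1}$ is negligible and $\|c(\cdot,y,\cdot)\|_{L^2(\Omega_T)}\le\sqrt\varepsilon$ wherever $\chi(y)>0$.*

**Proof of Lemma 4.3.** By (4.2), the function $\bar c(y)=\|c(\cdot,y,\cdot)\|_{L^2(\Omega_T)}$ has $H^1$ norm at most $C\varepsilon\kappa^{-N}$. Take $\chi=(1-\bar c/\sqrt\varepsilon)_+$. ∎

**Lemma 4.4.** *Let $(S,P,v)$ solve (2.5)–(2.7) with $B=Y_m$, and write $A^\varepsilon=A(x/\varepsilon)$. For a.e. $t$,*

$$
\|\bar u-u\|_{L^2(\Omega)}+\|u^\varepsilon-\mathbf 1_fA^\varepsilon\mathbb K^{-1}u\|_{L^2(\Omega)}\le C\|\lambda(U)-\lambda(S)\|_{L^2(\Omega)}+r(t),\qquad\|r\|_{L^2(0,T)}\le\Lambda .\tag{4.4}
$$

**Proof of Lemma 4.4.** Put $F=\mathbf 1_fA^\varepsilon\mathbb K^{-1}u$. Each column of $\mathbf 1_{Y_f}A-\mathbb K$ is divergence free with zero mean. It is therefore the divergence of a periodic skew-symmetric matrix in $L^2(Y)$. Integration by parts gives

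$$\Big|\int(\mathbf 1_fA^\varepsilon-\mathbb K)g\cdot\nabla\psi\Big|\le C\varepsilon\|\nabla g\|_\infty\|\nabla\psi\|_{L^2}.$$

We take for $g$ the mollification of $\mathbb K^{-1}u$ at scale $\sqrt\varepsilon$, and use Proposition 3.3. Since $q^\varepsilon-q$ has zero mean on each cell, we obtain

$$\Big|\int_{\Omega^\varepsilon_f}(u^\varepsilon-F)\cdot\nabla\psi\Big|\le C\big(\varepsilon^\gamma+\|u^\varepsilon\|_{L^2(\Omega_m^\varepsilon)}\big)\|\nabla\psi\|_{L^2(\Omega)} .$$

Let $P_*$ be the mollification of $P$ at scale $\sqrt\varepsilon$, and choose $\psi=\mathsf E(P^\varepsilon-P_*-\varepsilon\xi(x/\varepsilon)\cdot\nabla P_*)$. In the fractures, $\nabla\psi=\nabla P^\varepsilon-A^\varepsilon\nabla P+O(\varepsilon^\gamma)$ and

$$u^\varepsilon-F=-\lambda(U^\varepsilon)(\nabla P^\varepsilon-A^\varepsilon\nabla P)-(\lambda(U^\varepsilon)-\lambda(S))A^\varepsilon\nabla P .$$

As $A^\varepsilon\nabla P$ is bounded, it follows that

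$$\|u^\varepsilon-F\|_{L^2(\Omega)}\le C\big(\|\lambda(U^\varepsilon)-\lambda(S)\|_{L^2(\Omega_f^\varepsilon)}+\varepsilon^\gamma+\|u^\varepsilon\|_{L^2(\Omega_m^\varepsilon)}\big).$$

By (4.2), $\|\lambda(U^\varepsilon)-\lambda(U)\|_f\le\Lambda$. Finally, by (2.5) the cell average of $(A^\varepsilon)^{\mathsf T}F$ is $u+O(\varepsilon^\gamma)$. ∎

## 5. A comparison inequality

We assume (H) and fix a weak solution $(S,P,v)$ of (2.6)–(2.7). We compare it with a triple $(U,w,\bar u)$ of one of two kinds.

- **Case I.** The model is the homogenized one, and $U,w,\bar u,c,\chi$ are as in Section 4. We put $\bar\mu=\mu^\varepsilon$.
- **Case II.** The functions $U,w$ are the truncations of the unknowns $S,v$ of a second weak solution with the same data. Its velocity is $\bar u$, and $\bar\mu$ is its function $\mu$. We put $c=0$, $\chi=1$ and $\varepsilon=0$. Constants may depend on $B$.

In Case II the bound (4.4) for $\bar u-u$ also holds. It follows by subtracting the pressure equations, because $\nabla P$ is bounded. The block is assumed bounded until Remark 5.3.

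We first derive an inequality for $(U,w)$ that contains no $x$-derivative of $U$. We then double the variables.

Let $\sigma$ be smooth, odd and nondecreasing, with $\sigma(s)=1$ for $s\ge\iota$ and $|\sigma^{(j)}|\le C\iota^{-j}$. Here $\iota=\kappa^{N_0}\le\kappa/2$, and $N_0$ is fixed below. Put $\tilde a=\zeta a$ and $\tilde a_m=\zeta a_m$. Their square roots have Lipschitz constants at most $C\kappa^{-N}$. For $G\in\{\mathrm{id},f,\beta,b\}$ and real $s,k$ define

$$G[s,k]=\int_k^s\zeta(r)\sigma(r-k)\,dG(r),\qquad G^\zeta(s)=\int_0^s\zeta\,dG,\qquad\Gamma_1(s,k)=\int_k^s\sqrt{\tilde a(r)}\,\sigma'(r-k)\,dr .$$

These functions do not change when $s$ is replaced by $\hat s$. For $s,k\in[0,1]$,

$$
G[s,k]=|G^\zeta(s)-G^\zeta(k)|+O(\iota^\gamma),\qquad|G^\zeta(s)-G^\zeta(k)|=|G(s)-G(k)|+O(\kappa^\gamma).\tag{5.1}
$$

Let $\|\eta\|_*=\max_{i\le1,\,j\le3}\|\partial_t^i\nabla^j\eta\|_\infty$.

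**Lemma 5.1.** *Let $k\in[0,1]$ and $e\in\mathbb R^d$. Let $k_m\in H^1(B)$ take values in $[0,1]$ and have trace $k$. Let $\eta\ge0$ be smooth, with $\eta(\cdot,T)=0$. Set*

$$\mathcal H=\Phi\,\mathrm{id}[U,k]+\int_Bb[w,k_m]\,d\nu,$$

*and let $\mathcal H^0$ be the same expression with $U=w=U^0$. Then*

$$
\begin{aligned}
&-\int_\Omega\mathcal H^0\eta(\cdot,0)-\int_{\Omega_T}\Big(\mathcal H\,\partial_t\eta+\beta[U,k]L\eta+f[U,k]\,\bar u\cdot\nabla\eta\Big)\\
&-\int_{\Omega_T}\Big(2\Gamma_1(U,k)\,\mathbb Ke\cdot\nabla\eta+\sigma'(U-k)\,\mathbb Ke\cdot e\,\eta\Big)+\int_{\Omega_T}\eta\int_B\chi\,\tilde a_m(w)\sigma'(w-k_m)\nabla_yw\cdot\nabla_y(w-k_m)\,d\nu\\
&\le\int_{\Omega_T}\eta\Big(\sigma(U-k)\big(q_w-q_If(U)\big)+q\,f[U,k]+C\bar\mu\Big)+C\varepsilon^\gamma\kappa^{-N}\|\eta\|_*\big(1+|e|^2+\|\nabla k_m\|_{L^2}\big).
\end{aligned}\tag{5.2}
$$

**Proof of Lemma 5.1.** Consider Case I. We write $\approx$ for equality up to the last term of (5.2). Let

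$$\Theta_0=\zeta(U^\varepsilon)\sigma(U^\varepsilon-k),\qquad\eta^\varepsilon=\eta+\varepsilon\,\xi(x/\varepsilon)\cdot\nabla\eta .$$

Thus $\nabla\eta^\varepsilon=A^\varepsilon\nabla\eta+O(\varepsilon\|\eta\|_*)$. We test (2.2) with $\Theta\eta^\varepsilon$, where $\Theta=\Theta_0$ in the fractures and

$$\Theta=\chi(x/\varepsilon)\,\zeta(U^\varepsilon)\,\sigma\big(U^\varepsilon-k_m(x/\varepsilon)\big)+(1-\chi(x/\varepsilon))\,\Theta_0$$

in the blocks. The traces agree, because $k_m=k$ on $\partial B$. By (4.1), the undifferentiated factor $\eta^\varepsilon$ may be replaced by $\eta$ in the diffusion terms below.

*Storage.* The chain rule, (4.3) and Lemma 4.3 give the terms containing $\mathcal H$ and $\mathcal H^0$.

*Diffusion against $\nabla\eta^\varepsilon$.* The contribution of the blocks is $\approx0$ by (4.1). Since the columns of $\mathbf 1_fA^\varepsilon$ are divergence free, the fractures contribute

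$$\int\mathbf 1_f\nabla\beta[U^\varepsilon,k]\cdot A^\varepsilon\nabla\eta=-\int\mathbf 1_f\,\beta[U^\varepsilon,k]\,A^\varepsilon:\nabla^2\eta\approx-\int\beta[U,k]L\eta .$$

*Diffusion against $\nabla\Theta$.* The terms containing $\zeta'$ are bounded by $\int\mu^\varepsilon\eta$. In the fractures the other term has the integrand $\eta\,\tilde a\sigma'|\nabla U^\varepsilon|^2$, and

$$\tilde a\sigma'|\nabla U^\varepsilon|^2\ge2\nabla\Gamma_1(U^\varepsilon,k)\cdot A^\varepsilon e-\sigma'(U^\varepsilon-k)|A^\varepsilon e|^2 .$$

We integrate by parts, and use (4.3) and both formulas for $\mathbb K$ in (2.5). This gives the two terms of (5.2) containing $e$. In the blocks we apply the dilation operator. The term with $\chi\sigma'$ is the block integral in (5.2). The term with $(1-\chi)\sigma'$ is nonnegative. The term with $\nabla\chi$ is $\approx0$ by Lemma 4.3.

*Convection.* In the blocks $\|u^\varepsilon\|_m\le C\varepsilon^{1+\gamma}$, while the gradient of the test function is of order $\varepsilon^{-1}$. So we may replace $f_m$ by $f$ and $\Theta$ by $\Theta_0$ there. Since $f\nabla\Theta_0=\nabla(f\Theta_0-f[U^\varepsilon,k])$,

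$$-\int f\,u^\varepsilon\cdot\nabla(\Theta_0\eta^\varepsilon)=\int q^\varepsilon\big(f\Theta_0-f[U^\varepsilon,k]\big)\eta^\varepsilon-\int f[U^\varepsilon,k]\,u^\varepsilon\cdot\nabla\eta^\varepsilon .$$

By (4.1), (4.2) and the definition of $\bar u$, the last integral is $\approx\int f[U,k]\,\bar u\cdot\nabla\eta$.

*Sources.* Moving the term with $q^\varepsilon$ to the right-hand side leaves the integrand

$$\big(\Theta_0(q^\varepsilon_w-q_I^\varepsilon f(U^\varepsilon))+q^\varepsilon f[U^\varepsilon,k]\big)\eta .$$

Its first part differs from $\sigma(\hat U^\varepsilon-k)(q_w^\varepsilon-q_I^\varepsilon f(\hat U^\varepsilon))\eta$ by at most $C\mu^\varepsilon\eta$. We conclude by (4.3).

In Case II we test (2.8) for the second solution with $\eta\,(\zeta(U)\sigma(U-k),\ \zeta(w)\sigma(w-k_m))$. The same steps apply without averaging errors. The quadratic inequality is now taken in the scalar product defined by $\mathbb K$. ∎

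Let $J\ge0$ be a smooth kernel of mass one, supported in $\{|x|<\kappa,\ 0<t<\kappa\}$ and obtained by scaling a fixed kernel. Define

$$\rho=\Phi|U-S|+\int_B|b(w)-b(v)|\,d\nu,\qquad z=|\beta(U)-\beta(S)|,$$

$$g(x,t)=\int J(x'-x,t'-t)\,|\nabla f(S)|(x',t')\,dx'dt' .$$

**Proposition 5.2.** *For every $\psi\ge0$ with $\|\psi\|_*<\infty$ that vanishes for $t\ge T-\kappa$,*

$$
-\int_{\Omega_T}\Big(\rho\,\partial_t\psi+z\,L\psi+|f(U)-f(S)|\,\bar u\cdot\nabla\psi\Big)\le\int_{\Omega_T}\psi\,g\,|\bar u-u|+\Lambda\|\psi\|_* .\tag{5.3}
$$

**Proof of Proposition 5.2.** By approximation we may assume that $\psi$ is smooth, and we normalize $\|\psi\|_*=1$. Let $\eta=\psi(x,t)J(x'-x,t'-t)$. The functions $U,w,\bar u,c$ are evaluated at $(x,t)$, and $S,v$ at $(x',t')$. A prime on another function or operator refers to $(x',t')$, except in $\sigma'$ and $\zeta'$.

We use (5.2) with

$$k=\hat S,\qquad k_m=\hat v,\qquad e=\sqrt{\tilde a(S)}\,\nabla S,$$

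and integrate over $(x',t')$. By Lemma 3.2, the last term of (5.2) becomes negligible.

Next we fix $(x,t)$ and test (2.8) with $\eta$ times the pair

$$\zeta(S)\sigma(S-U),\qquad\zeta(v)\big(\chi\,\sigma(v-w+c)+(1-\chi)\,\sigma(v-U)\big).$$

This pair is admissible because $w-c=U$ on $\partial B$. There is no initial term, since $t'>t$ on the support of $\eta$. We write the convection term in nonconservative form and drop the nonnegative term with $(1-\chi)\sigma'$. The term with $\nabla\chi$ is negligible. After integration over $(x,t)$ we obtain, up to a negligible error,

$$
\begin{aligned}
&\int\Big(-\mathcal H'\partial_{t'}\eta-\beta[S,U]L'\eta+\eta\,\sigma'(\hat S-U)\,\mathbb Ke\cdot e+\eta\,u'\cdot\nabla' f[S,U]\Big)\\
&\quad+\int\eta\int_B\chi\,\tilde a_m(v)\sigma'(\hat v-w+c)\nabla_y\hat v\cdot\nabla_y(\hat v-w+c)\,d\nu\le\int\eta\Big(\sigma(\hat S-U)\big(q_w'-q_I'f(\hat S)\big)+C\mu'\Big).
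\end{aligned}\tag{5.4}
$$

Here $\mathcal H'=\Phi\,\mathrm{id}[S,U]+\int_B(\chi\,b[v,w-c]+(1-\chi)\,b[v,U])\,d\nu$, and the outer integrals are over $\Omega_T\times\Omega_T$.

We add the two inequalities. Some errors below have the form $C\iota^\gamma\kappa^{-N}$, with $\gamma,N$ independent of $\iota$. We fix $N_0$ so large that they are $O(\kappa)$.

*Step 1: storage.* By (5.1), (4.2) and Lemma 4.3, both $\mathcal H$ and $\mathcal H'$ may be replaced by

$$\Phi|\mathrm{id}^\zeta(U)-\mathrm{id}^\zeta(S)|+\int_B|b^\zeta(w)-b^\zeta(v)|\,d\nu .$$

This expression multiplies $-(\partial_t+\partial_{t'})\eta=-J\partial_t\psi$. The term with $\mathcal H^0$ is $O(\kappa^\gamma)$, by Proposition 3.3 and (3.4).

*Step 2: diffusion in the fractures.* The two terms with $\mathbb Ke\cdot e$ cancel. Define

$$\Gamma(s,k)=\int_k^s\sqrt{\tilde a(r)}\,\Gamma_1(s,r)\,dr .$$

Then $\nabla'\Gamma(U,S)=-\Gamma_1(U,\hat S)\,e$, and therefore

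$$-2\int\Gamma_1(U,\hat S)\,\mathbb Ke\cdot\nabla\eta=-2\int\Gamma(U,S)\,\mathbb K:\nabla\nabla'\eta .$$

Since $\Gamma_1(s,r)=\sqrt{\tilde a(r)}\,\sigma(s-r)+O(\iota\kappa^{-N})$, we have $\Gamma(s,k)=\beta[k,s]+O(\iota\kappa^{-N})$. So $\Gamma(U,S)$, $\beta[U,\hat S]$ and $\beta[S,U]$ may all be replaced by $|\beta^\zeta(U)-\beta^\zeta(S)|$. This function multiplies

$$-(L+L'+2\,\mathbb K:\nabla\nabla')\eta=-J\,L\psi .$$

*Step 3: diffusion in the blocks.* Removing $c$ from the block integral in (5.4) costs at most

$$C\kappa^{-N}\int\!\!\int_B\Big(\chi|c|\,\big(|\nabla_y\hat v|^2+|\nabla_y\hat v||\nabla_yw|\big)+|\nabla_y\hat v||\nabla_yc|\Big)d\nu .$$

The function $\hat v$ does not depend on $(x,t)$. So we integrate in $(x,t)$ first, for fixed $y$, and Lemma 4.3 and (4.2) show that this cost is negligible. The two block integrands now add up to $\eta\chi$ times

$$
\begin{aligned}
&\sigma'(w-\hat v)\big(\tilde a_m(w)\nabla_yw-\tilde a_m(\hat v)\nabla_y\hat v\big)\cdot\nabla_y(w-\hat v)\\
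&\qquad\ge-\sigma'(w-\hat v)\Big(\sqrt{\tilde a_m(w)}-\sqrt{\tilde a_m(\hat v)}\Big)^2|\nabla_yw||\nabla_y\hat v|\ \ge\ -C\iota\kappa^{-N}|\nabla_yw||\nabla_y\hat v| .
\end{aligned}
$$

Their integral is therefore at least $-C\kappa$.

*Step 4: convection.* We replace $f[U,\hat S]$ by $f[S,U]$, using (5.1). We write $\nabla\eta=J\nabla\psi-\nabla'\eta$ and integrate by parts in $x'$. The two convection terms become

$$-\int f[S,U]\,J\,\bar u\cdot\nabla\psi+\int\eta\,(u'-\bar u)\cdot\nabla'f[S,U].$$

We have $|\nabla'f[S,U]|\le|\nabla f(S)|$ and $|u'-u|\le C\kappa^\gamma$. So the second integral is bounded in absolute value by $\int_{\Omega_T}\psi g|\bar u-u|+C\kappa^\gamma$.

*Step 5: sources.* By Lemma 4.2, the terms with $\bar\mu$ and $\mu'$ are at most $\Lambda$. The others have the integrand $\eta$ times

$$-q_I\,\sigma(U-\hat S)\big(f(U)-f(\hat S)\big)+q\,f[U,\hat S]+O(\kappa).$$

This is at most $C\kappa$, because $q\le q_I$ and $0\le f[U,\hat S]\le\sigma(U-\hat S)(f(U)-f(\hat S))$.

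No derivative now falls on $J$. We remove the superscript $\zeta$ by (5.1), and we move $S,v$ from $(x',t')$ to $(x,t)$ by Proposition 3.3 and (3.4). These changes cost $O(\kappa^\gamma)$, and (5.3) follows. ∎

**Remark 5.3.** Let $B$ be the half-line, in Case II. Multiply all block test functions in Lemmas 4.2 and 5.1 and in (5.4) by $\vartheta_R$. The block integrals, including those in $\mu$ and $\rho$, then carry this weight. The only new terms contain $\vartheta_R'\,\partial_y\beta_m$. By Lemma 3.2 they contribute at most $CR^{-1/2}\|\psi\|_\infty$, uniformly in $\kappa$. So (5.3) holds with $\Lambda=C_R\kappa^\gamma+CR^{-1/2}$. By (3.3), $\rho\le C+C_R\kappa^\gamma$.

## 6. Homogenization results

We now turn (5.3) into a stability estimate. Uniqueness and the convergence rate follow from it. The limit of thin fractures is treated last.

### 6.1 Stability and uniqueness

**Theorem 6.1.** *Assume (A.1)–(A.4), and let $B$ be any of the blocks of Section 2.3. For every weak solution of (2.6)–(2.7), the functions $S$ and $u$ are Hölder continuous on $\Omega\times[0,T]$. If (H) holds, there is at most one weak solution.*

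The proof rests on the next lemma, which covers both cases of Section 5.

**Lemma 6.1.** *If $\kappa\le\Lambda\le1$, then*

$$\int_{\Omega_T}\big(|U-S|\,|\beta(U)-\beta(S)|+|\bar u-u|^2\big)\le C\Lambda^{1/4}.$$

**Proof of Lemma 6.1.** Let $z_h$ be the convolution of $z$ in $x$ with an even nonnegative mollifier of width $h$. Let $z_{hh}$ be the result of applying it twice. For $t\le T-\kappa$ define

$$\mathcal Y(t)=\sup_{t_1\le t}\Big(\int_0^{t_1}\!\!\int_\Omega\rho z+\Big\|\nabla\int_0^{t_1}z_h\,d\tau\Big\|^2_{L^2(\Omega)}\Big),\qquad X=|\bar u-u|+|f(U)-f(S)| .$$

Since $\rho\ge\Phi|U-S|$ and $\beta$ is Lipschitz, (3.5) and (4.4) give

$$
\int_0^t\!\!\int_\Omega z^2\le C\mathcal Y(t),\qquad\int_0^t\!\!\int_\Omega X^2\le C\mathcal Y(t)+C\Lambda^2 .\tag{6.1}
$$

Moreover, $\|z_{hh}-z\|_{L^1(\Omega_T)}\le C(h+\Lambda)$. Indeed, $\beta(S)$ is bounded in $L^2(0,T;H^1)$, and so is $\beta(U)$ in Case II. In Case I, (4.2) shows that $\beta(U)$ differs negligibly from $\mathsf E\beta(\hat U^\varepsilon)$, which is bounded in that space by (4.1).

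Fix $t_1\le T-\kappa$. In (5.3) choose

$$\psi(x,t)=\int_t^{t_1}z_{hh}(x,\tau)\,d\tau\quad\text{for }t<t_1,\qquad\psi=0\quad\text{for }t\ge t_1 .$$

Then $\psi\ge0$, $\|\psi\|_*\le Ch^{-3}$ and $\|\nabla\psi(t)\|^2_{L^2}\le4\mathcal Y(t_1)$. With $Z=\int_0^{t_1}z_h\,d\tau$,

$$-\int_{\Omega_T}(\rho\,\partial_t\psi+zL\psi)=\int_0^{t_1}\!\!\int_\Omega\rho\,z_{hh}+\frac12\int_\Omega\mathbb K\nabla Z\cdot\nabla Z .$$

Since $u$ is bounded, $|f(U)-f(S)|\,|\bar u|\le CX$. Hence

$$
\int_0^{t_1}\!\!\int_\Omega\rho z+\|\nabla Z\|^2_{L^2}\le C\int_0^{t_1}\!\!\int_\Omega X\,(|\nabla\psi|+g\psi)+C(h+\Lambda h^{-3}).\tag{6.2}
$$

By Jensen's inequality and translation invariance, (3.6) also holds with $g$ in place of $|\nabla f(S)|$, on subintervals of $(0,T-\kappa)$. The function $\psi$ is nonincreasing in time, so $\psi(t)\le\psi(t_*)$ for $t\ge t_*$. By (6.1), $\|\psi(t_*)\|^2_{L^2}\le C(t_1-t_*)\mathcal Y(t_1)$. We apply (3.6) with $\Psi=\psi(t_*)$ and obtain

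$$\int_{t_*}^{t_1}\!\!\int_\Omega\big(|\nabla\psi|^2+g^2\psi^2\big)\le C(t_1-t_*)\,\mathcal Y(t_1),\qquad0\le t_*\le t_1 .$$

Let $\tau>0$, and split the integral on the right of (6.2) at $t_*=(t_1-\tau)_+$. By (6.1) this integral is at most

$$C\big(\mathcal Y(t_*)+\Lambda^2\big)^{1/2}\mathcal Y(t_1)^{1/2}+C\tau^{1/2}\big(\mathcal Y(t_1)+\Lambda^2\big).$$

This bound is nondecreasing in $t_1$, so we may replace the left-hand side of (6.2) by $\mathcal Y(t_1)$. We fix $\tau$ small, depending only on the data, and take $h=\Lambda^{1/4}$. Then

$$\mathcal Y(t_1)\le C\,\mathcal Y\big((t_1-\tau)_+\big)+C\Lambda^{1/4}.$$

Since $\mathcal Y(0)=0$, finitely many iterations give $\mathcal Y(T-\kappa)\le C\Lambda^{1/4}$. The interval $(T-\kappa,T)$ contributes $O(\kappa)$ to $\int|U-S|z$. The velocity bound follows from (3.5) and (4.4). ∎

**Proof of Theorem 6.1.** Regularity is Proposition 3.3. Given two solutions, apply Lemma 6.1 in Case II and let $\kappa\to0$. On the half-line, then let $R\to\infty$. The two fracture saturations coincide. The pressures coincide by ellipticity, and the block solutions by (3.2). ∎

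### 6.2 Rate of convergence

**Theorem 6.2.** *Assume (A.1)–(A.4) and (H). Let $(S,P,v)$ be the weak solution of (2.5)–(2.7) with $B=Y_m$. There are $C,\gamma>0$, independent of $\varepsilon$, such that every weak solution of the microscopic problem satisfies*

$$
\|S^\varepsilon-S\|_{L^2(\Omega_f^\varepsilon\times(0,T))}+\|\mathfrak D^\varepsilon S^\varepsilon-\mathcal P(v)\|_{L^2(\Omega_T\times Y_m)}+\|u^\varepsilon-\mathbf 1_fA(x/\varepsilon)\mathbb K^{-1}u\|_{L^2(\Omega_T)}\le C\varepsilon^\gamma .
$$

*The constants depend on the microscopic solution only through $C_0$.*

**Proof of Theorem 6.2.** It suffices to consider small $\varepsilon$. Choose $\kappa$ equal to a power of $\varepsilon$ with exponent so small that $\Lambda\le C\varepsilon^\gamma$. Since $\beta^{-1}$ is Hölder continuous, Lemma 6.1 in Case I gives

$$\|U-S\|_{L^2(\Omega_T)}+\|\bar u-u\|_{L^2(\Omega_T)}\le C\varepsilon^\gamma .$$

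The first term of the theorem is now bounded by (4.2) and $|U^\varepsilon-\hat U^\varepsilon|\le\kappa$. The third is bounded by (4.4).

For the second, take $\psi=(T-\kappa-t)_+$ in (5.3). By (3.6), $g$ is bounded in $L^2$, so

$$\int_0^{T-\kappa}\!\!\int_\Omega\rho\le C\|\bar u-u\|_{L^2(\Omega_T)}+C\Lambda\le C\varepsilon^\gamma .$$

In the blocks $\Phi_m\mathfrak D^\varepsilon S^\varepsilon=b(w)+O(\kappa^\gamma)$. As the saturations are bounded, this $L^1$ estimate gives the required $L^2$ estimate, with a smaller $\gamma$. ∎

### 6.3 Thin fractures

In [16, 17] the blocks are cubes separated by fractures of relative width $\delta$, and their permeability is $(\varepsilon\delta)^2$. The resulting double porosity model depends on $\delta$. We divide its equations by $d\delta$, normalize the wells accordingly, and stretch $y$ by $1/\delta$. The model then takes the form (2.6)–(2.7), with

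$$
B_\delta=\Big(0,\frac{1-\delta}\delta\Big)^d,\qquad d\nu_\delta=\frac2{1-\delta}\,\frac{dy}{|\partial B_\delta|},\qquad\Phi_\delta\to\Phi_f,\qquad\mathbb K_\delta\to\frac{d-1}d\,\mathbb I .\tag{6.3}
$$

For the last two limits see [16].

**Theorem 6.3.** *Assume (A.1)–(A.4). Let $(S^\delta,P^\delta,v^\delta)$ be weak solutions of (2.6)–(2.7) with the parameters (6.3). Along a subsequence $\delta\to0$, the functions $S^\delta,\nabla P^\delta,M^\delta$ converge uniformly to $S,\nabla P,M$. The limit is a weak solution of (2.6) with $\Phi=\Phi_f$, $\mathbb K=\frac{d-1}d\mathbb I$ and*

$$
M=2\int_0^\infty\big(b(v)-b(U^0)\big)\,dy,\qquad\partial_tb(v)=\partial_y^2\beta_m(v),\qquad v|_{y=0}=S,\qquad v|_{t=0}=U^0 .\tag{6.4}
$$

*If (H) holds, this limit problem has a unique weak solution and the whole family converges.*

**Proof of Theorem 6.3.** The estimates of Section 3 are uniform in $\delta$. Along a subsequence, $S^\delta$ and $\nabla P^\delta$ therefore converge uniformly, and $\beta(S^\delta)$ converges weakly in $L^2(0,T;H^1)$.

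Take a point on a face of $B_\delta$ at distance at least $R$ from the other faces. Use it as the origin, with $y_d$ the inner normal coordinate. Do the same for $B_{\delta'}$. Lemma 3.1 in the half-space, applied as in the proof of (3.2), gives for a.e. $x$

$$\int_0^T\!\!\int_{y_d>0}\omega\,|\beta_m(v^\delta)-\beta_m(v^{\delta'})|^2\le C\big(\|\beta_m(S^\delta)-\beta_m(S^{\delta'})\|_\infty+e^{-R/2}\big).$$

So the recentered functions converge in $L^2$ on bounded sets as $\delta\to0$ and $R\to\infty$. The convergence is uniform in $x$ and in the choice of the origin. The limit does not depend on this choice, so it is invariant under tangential translations. It is thus a function $v(x,y_d,t)$, and it satisfies the equation and the initial condition in (6.4).

Now fix $H>0$ and consider the layer of width $H$ along $\partial B_\delta$. For fixed $R$, its part within distance $R$ of two faces has $\nu_\delta$-measure $O(\delta)$. Averaging over the origins shows that the contribution of the layer to $M^\delta$ converges to $2\int_0^H(b(v)-b(U^0))\,dy$ in $L^1(0,T)$, uniformly in $x$. The remaining parts of $M^\delta$ and $M$ are $O(1/H)$, by (3.3) and Fatou's lemma. Hence $M^\delta\to M$ in the same sense. The second bound in (3.3) makes this convergence uniform.

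Next, average $\beta_m(v^\delta)$ over the cross-sections parallel to one face. These averages converge to $\beta_m(v)$ and have the trace $\beta_m(S^\delta)$. By Lemma 3.2, their $y_d$-derivatives are bounded in $L^2(\Omega_T\times(0,H))$, uniformly in $\delta$ and $H$. Therefore $\partial_y\beta_m(v)\in L^2(\Omega_T\times(0,\infty))$, and $\beta_m(v)=\beta_m(S)$ at $y=0$.

We can now pass to the limit in (2.6). The last assertion follows from Theorem 6.1. ∎

**Remark 6.4.** If $\beta_m$ is replaced by $\bar\alpha\,b$ with a constant $\bar\alpha$, then (6.4) gives

$$M(t)=2\sqrt{\bar\alpha/\pi}\int_0^t\frac{b(S(\tau))-b(U^0)}{\sqrt{t-\tau}}\,d\tau ,$$

which is the model of [16]. In general, $S\mapsto\partial_tM$ is a nonlinear operator with the scaling of a time derivative of order $1/2$. Theorem 6.3 identifies it as the limit that the linearizations of [16, 17] approximate.
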